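# Beyond Reflexive Polytopes: Smooth Transposition Mirrors and Their Elliptic Genera

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The transposition mirror of a Calabi–Yau hypersurface in a non-weak-Fano toric variety is expected to lie in a non-algebraic torus manifold. We construct such a manifold for every smooth complete toric variety, and more generally for every topological toric manifold, in every dimension $n\ge2$. The transposed polynomial cuts out a smooth hypersurface once negative powers are read as powers of conjugate coordinates. We prove, with no convexity assumption, that this hypersurface has the two-variable elliptic genus required by mirror duality. Another choice of section yields a hypersurface with an $SU$-structure and the mirror Euler number. The duality cannot be refined to Betti numbers: for highly twisted Hirzebruch scrolls, that refinement fails for every smooth choice of ambient space and hypersurface.

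## 1 Introduction, Rationale and Summary

Gauged linear sigma models (GLSMs) [1] realize Calabi–Yau spaces as anticanonical hypersurfaces in toric varieties. Mirror duality then becomes combinatorial: one transposes a matrix of exponents [2], or exchanges a reflexive polytope with its polar [3]. A basic test of either prescription is that mirror $d$-folds must have the same elliptic genus up to the sign $(-1)^d$. This is known for invertible Landau–Ginzburg orbifolds [4, 5]. For hypersurfaces defined by reflexive polytopes, it was proved by Borisov and Libgober using vertex algebras [6].

Berglund and Hübsch proposed extending the prescription to toric varieties $A$ that are not weak-Fano [7, 8]. The Newton polytope is then replaced by a self-crossing *multitope*, obtained by a face-wise *transpolar* operation. Hübsch [9] formulates the transposed GLSM and argues that its ambient space $B$ should be a unitary torus manifold (UTM), most likely a topological toric manifold (TTM). That work leaves open which manifold this is, whether it has the required sections, and whether their zero loci can be almost complex. The mirror relations are supported in [7–9] by families of examples.

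The general theorems available so far concern $n=2$. They include the twelve-point theorem for self-crossing polygons [10, 11] and the recent work of Gholampour, Han and Hübsch [12]. The latter defines transpolar pairs of topological toric surfaces, shows that they interchange $c_1^2$ and $c_2$, and determines which such surfaces are almost complex. For $n=2$, however, the hypersurfaces are curves with vanishing elliptic genus.

This article treats all dimensions. With transpolarity as in Definition 2.1, the result is as follows.

**Theorem 1.1.** *Let $A$ be an omnioriented TTM of real dimension $2n\ge4$, for example any smooth complete toric $n$-fold.*

**(1)** *There is a smooth TTM $B$ transpolar to $A$ for which the generic mutually transposed polynomials (2.5) define smooth anticanonical hypersurfaces in $A$ and $B$.*

**(2)** *For every $B$ transpolar to $A$ and all smooth anticanonical hypersurfaces $X\subset A$ and $Y\subset B$,*
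$$\mathrm{Ell}(Y;z,\tau)=(-1)^{n-1}\,\mathrm{Ell}(X;z,\tau).$$
*Moreover, $c_pc_1^{\,n-p}[A]=c_{n+1-p}\,c_1^{\,p-1}[B]$ for $1\le p\le n$.*

**(3)** *Every such $B$ contains a connected anticanonical hypersurface with an $SU(n-1)$-structure and Euler number $(-1)^{n-1}c_{n-1}[X]$.*

**(4)** *If $A$ is the Hirzebruch scroll $F^{(n)}_{\vec m}$ with $n\ge3$, then every $Y$ in (2) satisfies*
$$b_2(Y)\ \ge\ \sum_{a=1}^n\big|\,2+nm_a-|\vec m|\,\big|,\qquad |\vec m|:=\sum_a m_a .$$

Hypersurfaces are understood here in the smooth category, as specified below. Parts (1)–(3) establish the proposal of [9] at the level of smooth manifolds and their elliptic genera. Part (4) rules out its general extension to Hodge numbers of smooth hypersurfaces.

The rest of this section fixes conventions. Section 2 proves (1), Section 3 proves (2), and Section 4 proves (3) and (4). Section 5 records what remains open.

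### 1.1 Torus Manifolds and Their Hypersurfaces

Let $N\cong\mathbb Z^n$ and $M$ be dual lattices with dual orientations. Let $K$ be the simplicial complex of a complete simplicial fan in $\mathbb R^n$, so that $K$ is an oriented $(n-1)$-sphere. Reflecting the fan reverses this orientation. Label the vertices by vectors $\nu_i\in N$ so that $\nu_I=(\nu_i)_{i\in I}$ is a basis of $N$ for every facet $I$. Facets are always listed in positive order, and $w(I):=\det\nu_I=\pm1$. The facets with $w(I)=-1$ are the *flip-folded* ones.

By Ishida, Fukukawa and Masuda [13, Thm. 1.2 and Prop. 8.3], these data define an omnioriented TTM $A$, and every omnioriented TTM has such underlying data. We use the following facts.

1. $A$ is a closed, connected, oriented smooth $2n$-manifold. It is a free quotient of an open subset of the complex vector space with Cox coordinates $x_i$.
2. Each $x_i$ is a smooth section of a complex line bundle $\mathcal L_i$. The coordinates vanishing at any given point are indexed by a (possibly empty) face of $K$.
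3. As a real bundle, $\bigoplus\mathcal L_i$ is $TA$ plus a trivial bundle. Thus $c(A)=\prod(1+D_i)$, where $D_i=c_1(\mathcal L_i)$.
4. $\sum_i\langle u,\nu_i\rangle D_i=0$ for all $u\in M$.

Let $(u^I_i)_{i\in I}$ be the basis dual to $\nu_I$. The points $u_I:=-\sum_{i\in I}u^I_i$ are the vertices of the Newton multitope. For $\xi\in N_{\mathbb C}$, put $D_i|_I=\langle u^I_i,\xi\rangle$ if $i\in I$, and $D_i|_I=0$ otherwise. The fixed-point formula [14, 15] states that for a convergent power series $\Psi$,
$$\int_A\Psi(D)=\lim_{\xi\to0}\ \sum_I w(I)\,\frac{\Psi(D|_I)}{\prod_{i\in I}D_i|_I}. \tag{1.1}$$
The sum vanishes identically in $\xi$ if $\Psi$ is homogeneous of degree less than $n$.

An *anticanonical hypersurface* $X\subset A$ is the transverse zero locus of a smooth section of $\mathcal K_A^*=\bigotimes\mathcal L_i$. It is stably complex of complex dimension $d=n-1$. Its Chern class is $c(X)=c(A)/(1+c_1(A))$, so $c_1(X)=0$. The Chern numbers of $X$ depend only on those of $A$. In particular, they equal those of a smooth algebraic anticanonical divisor in any complex deformation of $A$ that has one.

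### 1.2 The Elliptic Genus

Fix $\tau$ in the upper half-plane. Put $\Gamma=\mathbb Z+\tau\mathbb Z$, and let $\theta$ be the odd Jacobi theta function. In terms of formal Chern roots $\rho_k$, the elliptic genus is [6]
$$\mathrm{Ell}(X;z)=\int_X\prod_{k=1}^{d}\rho_k\,\frac{\theta(\rho_k-z)}{\theta(\rho_k)}. \tag{1.2}$$
This is a combination of Chern numbers, so it is defined for stably complex $X$. The substitution $\rho_k\to-\rho_k$ shows that it is even in $z$. At $z=0$ it equals $c_d[X]$. As $\tau\to i\infty$ it tends to $\sum_p(-1)^p\chi^p(X)\,e^{2\pi i(p-d/2)z}$, where $\chi^p=\sum_q(-1)^qh^{p,q}$ if $X$ is complex.

For an anticanonical hypersurface, adjunction gives
$$\mathrm{Ell}(X;z)=\int_A\frac{\theta(c_1)}{\theta(c_1-z)}\prod_{k=1}^{n}\rho_k\,\frac{\theta(\rho_k-z)}{\theta(\rho_k)}, \tag{1.3}$$
where $c_1$ and the $\rho_k$ now refer to $A$.

We also need the Kronecker function
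$$\Theta(\alpha,\beta)=\frac{\theta'(0)\,\theta(\alpha+\beta)}{\theta(\alpha)\,\theta(\beta)}=\Theta(\beta,\alpha)=-\Theta(-\alpha,-\beta). \tag{1.4}$$
It has period 1 in $\alpha$ and satisfies $\Theta(\alpha+\tau,\beta)=e^{-2\pi i\beta}\Theta(\alpha,\beta)$. Its poles in $\alpha$ are simple and lie in $\Gamma$, with residue 1 at $\alpha=0$.

## 2 The Transpolar Ambient Space

### 2.1 Flags and Panes

The transpolar operation [7, 8] takes the polar of each face and reverses inclusions. We phrase it so that it does not depend on a triangulation.

Put $\tilde N=N\oplus\mathbb Z$ and $\tilde M=M\oplus\mathbb Z$, and write $\tilde v=(v,1)$. Then $\langle\tilde\mu,\tilde\nu\rangle=\langle\mu,\nu\rangle+1$, so the polar of a face corresponds to an annihilator.

A *flag* in an $r$-dimensional rational vector space is a chain $W_1\subset\dots\subset W_{r-1}$ with $\dim W_l=l$. For $k=r-1$ or $k=r$ independent vectors, define the formal sum of flags
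$$[v_1,\dots,v_k]=\sum_{\pi\in S_k}\mathrm{sgn}(\pi)\,\big(W^\pi_1\subset\dots\subset W^\pi_{r-1}\big),\qquad W^\pi_l=\mathrm{span}(v_{\pi(1)},\dots,v_{\pi(l)}). \tag{2.1}$$
The bracket is zero for dependent vectors. For $k=r$, these brackets are the modular symbols of [16]. On flags in $\tilde N_{\mathbb Q}$ and $\tilde M_{\mathbb Q}$, define the involution
$$(W_1\subset\dots\subset W_n)^\triangledown=(-1)^{n(n+1)/2}\,(W_n^\perp\subset\dots\subset W_1^\perp). \tag{2.2}$$

**Definition 2.1.** The *flag cycle* of $A=(K,\nu)$ is $\Phi(A)=\sum_I[\tilde\nu_I]$. A TTM $B=(L,\mu)$ with labels in $M$ is *transpolar* to $A$ if $\Phi(B)=\Phi(A)^\triangledown$.

This relation is symmetric in $A$ and $B$. The next lemma shows that it holds for every facet-by-facet triangulation of the Newton multitope. Following [9], we call the facets of the multitope its *panes*.

Let $K'$ be the barycentric subdivision of $K$. For a nonempty face $S$, the dual cell $S^*$ is the union of the simplices $S_0\subset\dots\subset S_k$ of $K'$ with $S\subseteq S_0$. It is a cone, hence contractible. The cells $\{i\}^*$ cover $|K|$. Their intersection over $i\in S$ is $S^*$ if $S$ is a face, and is empty otherwise.

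**Definition 2.2.** A *filling* of the Newton multitope of $A$ is a triangulation $L$ of $|K|$ in which every $\{i\}^*$ is a subcomplex, together with vertex labels $\mu_j\in M$ such that
$$\langle\mu_j,\nu_i\rangle=-1\quad\text{whenever } j\in\{i\}^*. \tag{2.3}$$

Thus $\{i\}^*$ parametrizes the pane polar to $\nu_i$, and the point $I^*$ has the label $u_I$.

**Lemma 2.3.** *Every filling, suitably oriented, satisfies $\Phi(L,\mu)=\Phi(A)^\triangledown$.*

*Proof.* Let $\mathcal T$ be the order complex of the nonzero proper subspaces of $\tilde M_{\mathbb Q}$. It has dimension $n-1$, and its top simplices are the flags.

For a nonempty face $T$ of $L$, put $\kappa(T)=\{i:T\subseteq\{i\}^*\}$. This is a nonempty face of $K$, and $\kappa$ reverses inclusions. By (2.3),
$$\sigma_1(T):=\mathrm{span}\,\tilde\mu_T\ \subseteq\ \sigma_2(T):=\big(\mathrm{span}\,\tilde\nu_{\kappa(T)}\big)^\perp .$$
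Both maps preserve inclusions and they are comparable, so they induce homotopic simplicial maps $L'\to\mathcal T$ [17, §10]. Since $\mathcal T$ has no $n$-simplices, the homologous cycles $\sigma_{1*}[L']$ and $\sigma_{2*}[L']$ are equal. By (2.1), the first is $\Phi(L,\mu)$.

A simplex $T_0\subset\dots\subset T_k$ of $L'$ and its image under $\kappa:L'\to K'$ both lie in the contractible set $\kappa(T_k)^*$. By the carrier lemma [17, §10], $\kappa$ is homotopic to the identity of $|K|$, and so has degree 1. Hence $\sigma_{2*}[L']=\pm\Phi(A)^\triangledown$. Orient $L$ so that the sign is positive. ∎

**Remark 2.4.** Smooth crepant resolutions of a polar pair of reflexive polytopes are also transpolar. Apply the same argument with $\sigma_2(T)$ the span of the smallest face of the polytope containing $T$. It shows that $\Phi$ is the sum of the flags of faces, with signs $\mathrm{sgn}\det(p_0,\dots,p_{n-1})$, where $p_k$ is an interior point of the $k$-face.

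Let $p_k^*$ be interior to the dual face. Then $\langle p_k^*,p_l\rangle$ equals $-1$ for $l\le k$ and exceeds $-1$ for $l>k$, so its determinant has sign $(-1)^n$. Reversing the dual flag contributes $(-1)^{n(n-1)/2}$, which gives the sign in (2.2).

### 2.2 Desingularization by Flip-Folding

We now construct a filling in which the labels of every facet form a basis of $M$.

**A nondegenerate filling:** Start with $L=K'$. For each nonempty face $S$ of $K$, choose $\mu_S\in M$ with
$$\langle\mu_S,\nu_i\rangle=-1\ \text{ for } i\in S,\qquad \langle\mu_S,\nu_i\rangle\ne-1\ \text{ for } i\notin S\text{ with } S\cup\{i\}\in K. \tag{2.4}$$
This is possible because the labels of a face are part of a basis. The equalities define a coset of a lattice of rank $n-|S|$, and each inequality removes a coset of smaller rank. Condition (2.3) then holds.

Consider a facet $S_1\subset\dots\subset S_n$ of $K'$, with $S_k=\{i_1,\dots,i_k\}$. By (2.4), the pairing matrix of $\tilde\mu_{S_1},\dots,\tilde\mu_{S_n}$ with $\tilde\nu_{i_2},\dots,\tilde\nu_{i_n},\tilde0$ is triangular with nonzero diagonal. So the $\tilde\mu_{S_k}$ are independent. Since $\tilde\mu_{S_k}=(\mu_{S_k},-\langle\mu_{S_k},\nu_{i_1}\rangle)$, the $\mu_{S_k}$ are independent as well.

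**Lowering the determinants:** Suppose that all facet determinants of a filling are nonzero, and that $|\det\mu_J|>1$ for some facet $J$. Then there are a nonempty face $T\subseteq J$ and a lattice point $\sum_{j\in T}\lambda_j\mu_j$ with $0<\lambda_j<1$. Pairing with $\nu_i$, where $J\subseteq\{i\}^*$, shows that $h=\sum\lambda_j$ is an integer. It satisfies $1\le h<|T|$.

Subtract 1 from $h-1$ of the coefficients. This gives
$$\mu_*=\sum_{j\in T}\lambda'_j\mu_j\in M,\qquad \sum_{j\in T}\lambda_j'=1,\qquad 0<|\lambda'_j|<1 .$$
Subdivide $L$ stellarly at $T$, and label the new vertex $\mu_*$. This vertex lies in $\{i\}^*$ exactly when $T$ does, so (2.3) persists.

Each facet $J'\supseteq T$ is replaced by at most $n$ facets, with absolute determinants $|\lambda'_j\det\mu_{J'}|$. These are nonzero and smaller than $|\det\mu_{J'}|$. The positive integer $\sum_J(n+1)^{|\det\mu_J|}$ therefore decreases, and the process ends with all determinants equal to $\pm1$.

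Barycentric and stellar subdivisions of a complete simplicial fan are again complete simplicial fans. The result $(L,\mu)$ thus defines a TTM, and Lemma 2.3 applies to it. This proves:

**Theorem 2.5.** *Every omnioriented TTM $A$ has a smooth transpolar TTM $B$ whose multifan is a filling of the Newton multitope of $A$.*

**Remark 2.6.** The reduction of determinants adapts an idea used for modular symbols [16] and lattice polytopes [18]. Related signed blowups of surfaces appear in [12]. Allowing $\lambda'_j<0$ removes the usual obstruction from terminal singularities. For example, $\mathbb C^4/\{\pm1\}$ has no algebraic crepant resolution. Yet $\mu_*=\frac12(\mu_1+\mu_2+\mu_3-\mu_4)$ replaces its cone by four unimodular cones, one of them flip-folded.

### 2.3 The Transposed Polynomial

Take $B$ from Theorem 2.5, with Cox coordinates $y_j$, and put $e_{ij}=\langle\mu_j,\nu_i\rangle+1$. Negative exponents give the rational monomials of [7, 9].

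A Hermitian metric identifies $\overline{\mathcal L}$ with $\mathcal L^{-1}$, so $\bar x$ has the same $U(1)$-charges as $1/x$. We therefore set $x^{[e]}=x^e$ for $e\ge0$ and $x^{[e]}=\bar x^{\,|e|}$ for $e<0$. This yields mixed polynomials in the sense of Oka [19]:
$$f=a_0\prod_ix_i+\sum_ja_j\prod_ix_i^{[e_{ij}]},\qquad g=b_0\prod_jy_j+\sum_ib_i\prod_jy_j^{[e_{ij}]}. \tag{2.5}$$

Since $\sum_ie_{ij}D_i=c_1(A)$, the bundle $\bigotimes_i\mathcal L_i^{e_{ij}}$ is isomorphic to $\mathcal K_A^*$. After fixing such isomorphisms, $f$ is a smooth section of $\mathcal K_A^*$. Likewise, $g$ is a smooth section of $\mathcal K_B^*$.

Neither system has base points:

- At a point of $B$, the vanishing coordinates are indexed by a subset of a facet $J$, and $J\subseteq\{i\}^*$ for some $i$. By (2.3), the $i$-th monomial of $g$ involves none of them.
- At a point of $A$, the vanishing coordinates are indexed by a subset of a facet $I$. The monomial of $f$ with $\mu_j=u_I$ involves none of them.

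Each section, viewed as a function of both the point and the coefficients, is thus transverse to the zero section. Sard's theorem gives:

**Corollary 2.7.** *For almost all coefficients, $\{f=0\}\subset A$ and $\{g=0\}\subset B$ are smooth anticanonical hypersurfaces.*

This completes the proof of Theorem 1.1(1).

## 3 Mirror Duality of Elliptic Genera

### 3.1 A Theta-Function Identity

Let $\Lambda$ be an oriented lattice of rank $r\ge1$. For a basis $\phi$ of $\Lambda^*$ with dual basis $\phi^*$, put
$$\omega_\phi(t,s)=\det\phi\,\prod_{k=1}^r\Theta\big(\langle\phi_k,t\rangle,\langle s,\phi_k^*\rangle\big),\qquad t\in\Lambda_{\mathbb C},\ s\in\Lambda^*_{\mathbb C}. \tag{3.1}$$

**Lemma 3.1.** *If a finite integer combination $\sum\gamma_\phi[\phi]$ vanishes, then $\sum\gamma_\phi\,\omega_\phi=0$.*

For $r=2$ this amounts to Fay's identity. Relations of this type are familiar from Eisenstein cocycles [20] and from the blowup formula for elliptic genera [21]. We give a direct proof.

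*Proof.* Both $[\phi]$ and $\omega_\phi$ are alternating in the $\phi_k$. By (1.4), both are unchanged under $\phi_k\to-\phi_k$. This settles $r=1$, and we proceed by induction.

Fix $s$ such that none of the numbers $\langle s,\phi_k^*\rangle$ lies in $\Gamma$, and put $G(t)=\sum\gamma_\phi\,\omega_\phi(t,s)$. For $\lambda\in\Lambda$ we have $\sum_k\langle\phi_k,\lambda\rangle\langle s,\phi_k^*\rangle=\langle s,\lambda\rangle$. Hence
$$G(t+\lambda)=G(t),\qquad G(t+\tau\lambda)=e^{-2\pi i\langle s,\lambda\rangle}G(t). \tag{3.2}$$
The poles of $G$ are at most simple and lie along hyperplanes $\langle\psi,t\rangle\in\Gamma$ with $\psi\in\Lambda^*$ primitive. Each such hyperplane is a translate of $\ker\psi$ by an element of $\Lambda+\tau\Lambda$. So it suffices to examine $\ker\psi$.

Reorder the bases and change signs so that $\phi_1=\psi$ whenever $\pm\psi$ occurs in $\phi$. Only these bases contribute to the residue along $\ker\psi$. For each of them, $\phi_2^*,\dots,\phi_r^*$ is a basis of $\Lambda\cap\ker\psi$, dual to the image $\bar\phi$ of $(\phi_2,\dots,\phi_r)$ in $\Lambda^*/\mathbb Z\psi$. The residue is therefore $\pm\sum_{\phi_1=\psi}\gamma_\phi\,\omega_{\bar\phi}$.

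The flags in $\sum\gamma_\phi[\phi]=0$ that begin with $\mathbb Q\psi$ give $\sum_{\phi_1=\psi}\gamma_\phi[\bar\phi]=0$. By induction the residue vanishes. Thus $G$ is entire.

Expand $G=\sum_{u\in\Lambda^*}G_u\,e^{2\pi i\langle u,t\rangle}$. If $G_u\neq0$, then (3.2) forces $\tau\langle u,\lambda\rangle+\langle s,\lambda\rangle\in\mathbb Z$ for all $\lambda\in\Lambda$. This contradicts the choice of $s$, so $G=0$. ∎

### 3.2 Exchanging the Two Lattices

Let $A$ and $B$ be any transpolar pair. For $t=(\xi,z)\in\tilde N_{\mathbb C}$ and $s=(\eta,z')\in\tilde M_{\mathbb C}$, define
$$\mathcal E_A(t,s)=\sum_Iw(I)\;\Theta\big(z+\langle u_I,\xi\rangle,\,z'\big)\prod_{i\in I}\Theta\big(\langle u^I_i,\xi\rangle,\;z'+\langle\eta,\nu_i\rangle\big). \tag{3.3}$$
The first $\Theta$-factor corresponds to the Lagrange-multiplier field of the GLSM. Define $\mathcal E_B(s,t)$ in the same way, with the roles of the two lattices exchanged.

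**Coning off:** Sorting (2.1) by the last vector gives
$$[v_1,\dots,v_r]=\sum_l(-1)^{r-l}[v_1,\dots,\widehat{v_l},\dots,v_r].$$
Apply this to the bases $(\tilde\nu_I,\tilde0)$ of $\tilde N$ and sum over $I$. The terms that retain $\tilde0$ cancel, because $K$ is a cycle. The same holds for $L$, so
$$\Phi(A)=\sum_I[\tilde\nu_I,\tilde0],\qquad \Phi(B)=\sum_J[\tilde\mu_J,\tilde0].$$

**Dualizing:** The annihilators of the flag of an ordered basis form the flag of the dual basis in reverse order. Reversing $n+1$ entries has sign $(-1)^{n(n+1)/2}$. Hence $[v]^\triangledown=[v^*]$ for every basis $v$ of $\tilde N$.

The basis dual to $(\tilde\nu_I,\tilde0)$ is $\phi^I=\big((u^I_i,0)_{i\in I},\,\tilde u_I\big)$, and its determinant is $w(I)$. Transpolarity therefore reads
$$\sum_I[\phi^I]=\sum_J[\tilde\mu_J,\tilde0].$$
Apply Lemma 3.1 with $\Lambda=\tilde N$. The left side gives (3.3). Since $\Theta$ is symmetric, the right side gives $\mathcal E_B(s,t)$. Thus
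$$\mathcal E_A(t,s)=\mathcal E_B(s,t). \tag{3.4}$$

**Cancellation of poles:** Each polar hyperplane of the function (3.4) constrains only $t$ or only $s$. The left side shows that those of the second kind are among $z'\in\Gamma$ and $z'+\langle\eta,\nu_i\rangle\in\Gamma$. The right side shows that those of the first kind are among $z\in\Gamma$ and $z+\langle\mu_j,\xi\rangle\in\Gamma$.

For $z,z'\notin\Gamma$, the function is therefore holomorphic at $\xi=\eta=0$, and its value there can be computed in either order. On the left, set $\eta=0$ and let $\xi\to0$. Since $\langle u_I,\xi\rangle=-c_1|_I$, formula (1.1) gives
$$Z_A(z,z'):=\int_A\Theta(z-c_1,z')\prod_{k=1}^n\rho_k\,\Theta(\rho_k,z').$$
On the right, set $\xi=0$ and let $\eta\to0$. We obtain
$$Z_A(z,z')=Z_B(z',z). \tag{3.5}$$

**Restricting to the hypersurfaces:** Put $\beta=\theta'(0)/\theta(z)$. By (1.4),
$$\Theta(\rho,-z)=-\beta\,\frac{\theta(\rho-z)}{\theta(\rho)},\qquad \Theta(z-c_1,-z)=-\beta\,\frac{\theta(c_1)}{\theta(c_1-z)}.$$
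Comparison with (1.3) gives
$$Z_A(z,-z)=(-\beta)^{n+1}\mathrm{Ell}(X;z),\qquad Z_B(-z,z)=\beta^{\,n+1}\mathrm{Ell}(Y;-z).$$
These are equal by (3.5). As the elliptic genus is even and holomorphic in $z$, we have proved:

**Theorem 3.2.** *Anticanonical hypersurfaces $X\subset A$ and $Y\subset B$ in any transpolar pair satisfy*
$$\mathrm{Ell}(Y;z)=(-1)^{d}\,\mathrm{Ell}(X;z),\qquad d=n-1.$$
*In particular, $c_d[Y]=(-1)^dc_d[X]$ and $\chi^p(Y)=(-1)^d\chi^p(X)=\chi^{d-p}(X)$ for all $p$.*

By Remark 2.4, this contains the theorem of Borisov and Libgober [6] for reflexive pairs that admit smooth crepant resolutions. Their theorem also treats singular hypersurfaces, but it requires convexity.

**The rational limit:** As $\varepsilon\to0$, we have $\varepsilon\,\Theta(\varepsilon\alpha,\varepsilon\alpha')\to\frac1\alpha+\frac1{\alpha'}$. So (3.4) remains true when $\Theta$ is replaced by this rational function. We write that identity as
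$$\mathcal R_A(t,s)=\mathcal R_B(s,t). \tag{3.6}$$
The argument that led to (3.5) now gives
$$\int_A\Big(\frac1{z-c_1}+\frac1{z'}\Big)\sum_k\frac{c_k}{z'^{\,k}}=\int_B\Big(\frac1{z'-c_1}+\frac1{z}\Big)\sum_k\frac{c_k}{z^{k}}.$$
Comparing the coefficients of $z'^{\,-p}z^{\,p-n-1}$ completes the proof of Theorem 1.1(2):

**Corollary 3.3.** *For every transpolar pair and $1\le p\le n$, we have $c_pc_1^{\,n-p}[A]=c_{n+1-p}\,c_1^{\,p-1}[B]$.*

For $n=2$, this is the interchange of $c_1^2$ and $c_2$ found in [12]. For reflexive polytopes, compare the formulas of [22].

## 4 Geometry of the Mirror Hypersurface

### 4.1 Almost Complex Structures

Flip-folding can prevent $B$ from being almost complex [12]. Ref. [9] asks whether the hypersurface can avoid such obstructions.

We use a classical criterion [23, 24]. A stably complex structure on a closed connected $2d$-manifold $Y$ is induced by an almost complex structure if and only if $c_d[Y]$ equals the Euler number $\chi(Y)$.

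Every closed oriented codimension-2 submanifold of $B$ is the transverse zero locus of a section of the line bundle whose Chern class is its Poincaré dual. Hence every such submanifold dual to $c_1(B)$ is an anticanonical hypersurface, and all of them have the same $c_d$.

Let $d\ge2$. Since the codimension is two, we can join components by oriented tubes, so we may take $Y$ connected. We can also tube on a copy of $S^1\times S^{2d-1}$ or $S^2\times S^{2d-2}$ embedded in a small ball. This preserves the homology class and changes $\chi(Y)$ by $-2$ or $+2$, respectively.

Both $c_d[Y]$ and $\chi(Y)$ reduce mod 2 to the top Stiefel–Whitney number. Finitely many such moves therefore achieve $\chi(Y)=c_d[Y]$. The resulting almost complex structure has $c_1=0$, so it reduces to $SU(d)$.

For $d=1$, the spheres $\{y_j=0\}$ form a cycle, and the oriented smoothing of its double points is a torus. Together with Theorem 3.2, this proves Theorem 1.1(3):

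**Corollary 4.1.** *Every $B$ transpolar to $A$ contains a connected anticanonical hypersurface $Y$ with an $SU(d)$-structure and $\chi(Y)=(-1)^dc_d[X]$.*

The section defining this $Y$ need not have the form (2.5).

### 4.2 Intersection Numbers

Now let $A$ be a smooth complete toric variety, so that $w(I)=1$ for all $I$. Let $B$ be any TTM transpolar to $A$.

An invariant curve $C\subset A$ corresponds to adjacent facets $I$ and $I'$. Write $I\setminus I'=\{i\}$ and $I'\setminus I=\{i'\}$. Then $\delta:=u^I_i=-u^{I'}_{i'}$, and
$$u_{I'}=u_I+\ell_C\,\delta,\qquad \ell_C=c_1(A)\cdot C .$$
We call $[u_I,u_{I'}]$ the *edge* of $C$. A *unit segment* is a pair of lattice points with primitive difference.

On $B$, define
$$Q(\alpha,\alpha')=\int_B\alpha\,\alpha'\,c_1^{\,n-2},\qquad E_u=\sum_{j:\ \mu_j=u}D_j\quad(u\in M).$$

**Proposition 4.2.** *For $u\ne u'$, the number $Q(E_u,E_{u'})$ is the sum of $\mathrm{sgn}\,\ell_C$ over all invariant curves $C$ whose edge contains $\{u,u'\}$ as a unit segment.*

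*Proof.* Regard elements of $\tilde M$ as linear forms in $t$, and identify a direction $\delta\in M$ with $(\delta,0)$. In (3.6), take the part homogeneous of degree $-2$ in $t$, put $s=(\eta,1)$, and let $\eta\to0$.

On the right, the coefficient of $1/(\tilde0\,\tilde\mu_j)$ is the sum (1.1) for $\Psi=D_j$. It vanishes because $n\ge2$. The coefficient of $1/(\tilde\mu_j\tilde\mu_{j'})$ tends to $\int_BD_jD_{j'}/(1-c_1)=Q(D_j,D_{j'})$.

On the left, the terms without $\tilde u_I$ form the sum (1.1) for $\Psi=c_{n-2}$, which also vanishes. We are left with
$$\sum_{\{u,u'\}}\frac{Q(E_u,E_{u'})}{\tilde u\,\tilde u'}=\sum_I\sum_{i\in I}\frac1{\tilde u_I\,u^I_i}=\sum_C\frac1\delta\Big(\frac1{\tilde u_I}-\frac1{\tilde u_{I'}}\Big). \tag{4.1}$$
Only unit segments occur in the first sum, since the labels of an edge of $L$ are part of a basis. The term of $C$ telescopes into $\mathrm{sgn}(\ell_C)\sum1/(\tilde u\,\tilde u')$, summed over the unit segments of its edge.

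It remains to show that the functions $1/(\tilde u\,\tilde u')$, indexed by unit segments, are linearly independent. Suppose that a finite sum $\sum\gamma_{u,u'}/(\tilde u\,\tilde u')$ vanishes. Multiply by $\tilde u$ and restrict to $\tilde u=0$. This gives $\sum_\delta\gamma_{u,u+\delta}/\delta=0$, summed over primitive $\delta$.

Reciprocals of pairwise non-proportional linear forms are independent, so $\gamma_{u,u+\delta}=\gamma_{u,u-\delta}$. The coefficients are thus constant along each lattice line. Having finite support, they vanish. ∎

### 4.3 The Hirzebruch Scrolls

The scroll $F^{(n)}_{\vec m}$ has rays $\nu_1,\dots,\nu_{n+2}$ with
$$\sum_{a=1}^n\nu_a=0,\qquad \nu_{n+1}+\nu_{n+2}=\sum_{a=1}^nm_a\nu_a .$$
Each facet omits one of the first $n$ rays and one of the last two. The scroll $F^{(n)}_m$ of [9] has $\vec m=(m,0,\dots,0)$.

**Chern numbers:** Put $P=D_{n+1}=D_{n+2}$ and $H=\frac1n\sum_{a\le n}D_a$. Then $P^2=0$, and $D_a=H+\epsilon_aP$ with $\sum\epsilon_a=0$. It follows that
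$$H^n=0,\qquad \int H^{n-1}P=1,\qquad c=(1+H)^n(1+P)^2,$$
exactly as for $\mathbb P^{n-1}\times\mathbb P^1$. For $n=4$,
$$c_3[X]=\int(-20H^3-32H^2P)(4H+2P)=-168 .$$
For every twist $\vec m$, Corollary 4.1 therefore gives a 6-manifold $Y\subset B$ with an $SU(3)$-structure and $\chi(Y)=168$.

**Betti numbers:** Let $C_a$ be the curve whose cone is spanned by the $\nu_b$ with $b\le n$ and $b\ne a$. Its wall relation is
$$\nu_{n+1}+\nu_{n+2}+\sum_{b\ne a}(m_a-m_b)\nu_b=0,$$
so $\ell_a:=\ell_{C_a}=2+nm_a-|\vec m|$.

The edges of $C_1,\dots,C_n$ lie on $n$ disjoint lines. On these lines, each $\langle\,\cdot\,,\nu_b\rangle$ with $b\le n$ takes only the values $-1$ and $n-1$. Along a unit segment of any other edge, one of these functions changes by 1. No such segment can therefore have both ends on the $n$ lines.

List the lattice points on the edge of $C_a$ in order, as $p_0,\dots,p_{|\ell_a|}$. By Proposition 4.2, the matrix $Q(E_{p_k},E_{p_{l+1}})$ with $0\le k,l<|\ell_a|$ is triangular, with diagonal entries $\pm1$. Points on different lines pair to zero. Hence $\mathrm{rank}\,Q\ge\sum_a|\ell_a|$.

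For $n\ge3$ we have $Q(\alpha,\alpha')=\int_Y\alpha\,\alpha'\,c_1(B)^{n-3}$. So $Q$ factors through $H^2(Y;\mathbb Q)$, and $b_2(Y)\ge\mathrm{rank}\,Q$. This proves Theorem 1.1(4), and in particular:

**Corollary 4.3.** *Let $n\ge3$ and $m\ge2$. Every smooth anticanonical hypersurface $Y$ in every TTM transpolar to $F^{(n)}_m$ satisfies*
$$b_2(Y)\ \ge\ 2(n-1)(m-1)+2 .$$

For $n=3$ and $m\ge7$, this gives $b_2(Y)\ge26$, so $Y$ is not homotopy equivalent to a K3 surface.

For $n=4$, the threefolds in these scrolls are assigned the Hodge numbers $(h^{1,1},h^{2,1})=(2,86)$ [7], those of the anticanonical hypersurface in $\mathbb P^3\times\mathbb P^1$. A mirror would have $b_2=86$. But $b_2(Y)\ge6m-4>86$ for all $m\ge16$. In this range, the mirror Hodge numbers obtained by signed counting in [7] cannot be those of a smooth hypersurface in $B$.

**Remark 4.4.** Passing from TTMs to general UTMs changes neither Theorem 3.2 nor Corollary 4.3. The proofs use only the fixed-point formula (1.1), the fixed-point values of the Chern classes, and the fact that the signed facets form a cycle. The first two hold for UTMs, with sums taken over fixed points [15]. The third follows by applying (1.1) to products of $n-1$ distinct $D_i$.

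## 5 Conclusions and Outlook

The ambient space sought in [9] exists as a smooth TTM in every dimension, and the transposed polynomial defines a smooth hypersurface in it. This space is not unique. However, every transpolar choice gives the mirror elliptic genus, and every choice contains a hypersurface with an $SU$-structure and the mirror Euler number. The duality follows from the reversal of flags and the symmetry of the Kronecker function, neither of which involves convexity.

**Holomorphic structure:** The polynomials (2.5) are in general not holomorphic, so they are not $(2,2)$-superpotentials. The $SU$-structure of Corollary 4.1 is not shown to be integrable. No Ricci-flat metric or equivalence of conformal field theories is claimed.

**Hodge numbers:** Edges of negative length enter Proposition 4.2 with a sign, but they add to the rank of $Q$. This is why $b_2(Y)$ grows with the twist while the elliptic genus stays fixed. A transposition mirror with the correct Hodge numbers for all scrolls must therefore be singular, lie in a different kind of ambient space, or use a cohomology theory that cancels the excess classes. Whether smooth hypersurfaces suffice at small twist remains open.

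**Abbreviations and Special Terms:**

| Term | Meaning |
|---|---|
| filling | Pane-by-pane triangulation of the Newton multitope (Definition 2.2) |
| flip-folded | Having $w(I)=-1$ |
| GLSM | Gauged linear sigma model [1] |
| transpolar | Having polar flag cycles (Definition 2.1) |
| TTM | Topological toric manifold [13] |
| UTM | Unitary torus manifold [15] |
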